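\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\title{Hitchin's Conjecture in Degree $2p-3$\\ and for the Exceptional Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
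\newcommand{\Fp}{\mathbb F_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\bg}{\bar{\mathfrak g}}
\newcommand{\bs}{\bar{\mathfrak s}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ver}{\mathrm{Ver}_p}

\begin{document}
\maketitle
\vspace{-4em}

\begin{abstract}
Jia proved Hitchin's conjecture for $\mathfrak{sl}_n$ in prime degree.
We pass to composite degrees. For every prime $p\geq5$, we prove the
conjecture for $\mathfrak{sl}_n$ in degree $2p-3$ when
$p+2\leq n\leq2p-2$, apart from at most $3p^{2/3}$ values of $n$ given
by an explicit congruence. We also prove the conjecture in all degrees
for $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$. This reduces the whole
conjecture to type $A$.
\end{abstract}

\section{Introduction.}

Let $\g$ be a simple Lie algebra over $\C$. The algebra
$\Lambda(\g^*)^{\g}$ is the exterior algebra on its primitive elements.
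These lie in degrees $2k+1$, where $k$ runs over the exponents, and we
call these numbers the \emph{degrees} of $\g$. Kostant showed that they
are also the dimensions of the irreducible summands of $\g$ under a
principal $\mathfrak{sl}_2$-subalgebra \cite{Kostant}. Hitchin's
conjecture in degree $d$ asserts that each nonzero primitive $d$-form
has nonzero restriction to some such summand of dimension $d$. It arose
from his construction of polyvector fields on moduli spaces of stable
bundles \cite[Section 2.2]{Hitchin2011}.

By a theorem of Bushek and Kumar, it is enough to treat types $A$, $D$
and $E$ \cite[Theorem 2.5]{BK}. Hitchin settled some cases, among them
degree $2n-1$ for $\mathfrak{sl}_n$ \cite[Section 4]{Hitchin2023}. Jia
then settled all prime degrees for $\mathfrak{sl}_n$, and hence for
types $B$ and $C$ \cite{Jia}. Our first theorem adds a second
two-parameter family.

\begin{theorem}\label{thm:A}
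Let $p\geq5$ be prime, let $k=p-2$, and let $p+2\leq n\leq2p-2$.
Suppose that
\begin{equation}\label{eq:condition}
 \sum_{j=1}^{n}(n+1-2j)^{p-3}\not\equiv0\pmod p.
\end{equation}
Let $W_k\subset\mathfrak{sl}_n$ be the irreducible summand of dimension
$2p-3$ under a principal $\mathfrak{sl}_2$-subalgebra. Then every
nonzero primitive form $\alpha$ of degree $2p-3$ on $\mathfrak{sl}_n$
satisfies
\[
 \alpha|_{\Lambda^{2p-3}W_k}\neq0.
\]
Condition \eqref{eq:condition} fails for at most $3p^{2/3}$ values of
$n$ in this range.
\end{theorem}

The degree $2p-3$ is composite for almost all primes $p$, and for
instance whenever $p\equiv4\pmod5$. Our second theorem has no
restriction on the degree.

\begin{theorem}\label{thm:E}
Hitchin's conjecture holds in every degree for $G_2$, $F_4$, $E_6$,
$E_7$ and $E_8$.
\end{theorem}

It follows that the conjecture for all $\mathfrak{sl}_n$ implies the
conjecture for all simple Lie algebras (Corollary~\ref{cor:reduction}).
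We do not prove the conjecture for $\mathfrak{sl}_n$ in all degrees.

As in \cite{Jia}, we evaluate an alternating trace modulo a prime, but
the prime need not be the degree. In degree $2p-3$, the Verlinde
category lets us replace all but three of the anticommuting variables
by six commuting ones. An odd symmetry then reduces the problem to a
single supertrace (Lemma~\ref{lem:transfer}). This proves
Theorem~\ref{thm:A} and the case of $E_8$ in degree $35$. The case of
$E_7$ in degree $15$ is treated modulo $23$. In the other exceptional
cases the degree is $p$ or $p-2$, and for degree $p$ we use Jia's orbit
count. The idea of obtaining superalgebras from modular Lie algebras
through the Verlinde category is taken from Kannan \cite{Kannan}.

\section{Reduction of a principal \texorpdfstring{$\mathfrak{sl}_2$ modulo $p$}{sl2 modulo p}.}

Let $e_i,f_i,h_i$ be Chevalley generators of $\g$. Write the sum of the
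positive coroots as $h=\sum r_ih_i$, and put
\[
 e=\sum\sqrt{r_i}\,e_i,\qquad f=\sum\sqrt{r_i}\,f_i .
\]
Then $e,h,f$ span a principal subalgebra $\s$. All principal subalgebras
are conjugate \cite{Kostant}, so we work with this one. Until
Corollary~\ref{cor:reduction}, $\g$ is $\mathfrak{sl}_n$ or exceptional.
Its degrees are then distinct. In each degree $d=2k+1$ there is one
irreducible summand $W_k$ and one line of primitive forms.

\begin{definition}[Alternating trace]
Let $\St_r(Y_1,\ldots,Y_r)=\sum_{\sigma\in S_r}\sgn(\sigma)
Y_{\sigma(1)}\cdots Y_{\sigma(r)}$. For a representation $V$ of $\g$
and an odd number $d$, put
\[
 \omega_V(Y_1,\ldots,Y_d)
 =\tr_V\bigl(\St_{d-1}(Y_1,\ldots,Y_{d-1})Y_d\bigr).
\]
\end{definition}

We have $\tr_V\St_d=d\,\omega_V$. The form $\omega_V$ is alternating
over any field, and over $\C$ it is primitive, since it is pulled back
from a primitive form on $\mathfrak{sl}(V)$
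\cite[Proposition 2.5]{Jia}.

Fix a prime $p\geq5$. Let $\OO$ be a discrete valuation ring of residue
characteristic $p$ in a number field containing the $\sqrt{r_i}$. Let
$\F$ be an algebraic closure of its residue field, and let $G$ be the
simply connected group over $\F$ of the type of $\g$. Reducing the
Chevalley lattice $\g_\OO$ and an admissible lattice in $V$ gives $\bg$
and a $G$-module $\bar V$. The subspace
$\bar W_k=(W_k\cap\g_\OO)\otimes\F$ of $\bg$ has dimension $d$, and
$\bs=\bar W_1$ is a copy of $\mathfrak{sl}_2(\F)$. We keep the letters
$e,h,f$ for its basis. To prove the conjecture in degree $d$, it
suffices to find $p$ and $V$ such that $\omega_V$ is nonzero on
$\bar W_k$.

The Casimir element $C=h^2+2ef+2fe$ acts on $W_k$ by $d^2-1$. Its
generalized eigenspace in $\bg$ for this eigenvalue is therefore the
reduction of the sum of the $W_j$ with $2j+1\equiv\pm d\pmod p$.
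Distinct generalized eigenspaces are orthogonal for any invariant
bilinear form. We call $d$ \emph{isolated} if no other degree of $\g$ is
congruent to $\pm d$ modulo $p$.

We recall some standard facts about tilting modules for $\SL_2$ over
$\F$; see \cite[Chapter II.E]{Jantzen} and
\cite[Sections 3 and 4.3]{Ostrik}. For $1\leq i\leq p$, let $L_i$ be the
simple module of highest weight $i-1$, which has dimension $i$. For
$p<j<2p$, the indecomposable tilting module of highest weight $j-1$ has
the character of the sum of the complex irreducibles of dimensions $j$
and $2p-j$. A tilting module is \emph{negligible} if none of
$L_1,\ldots,L_{p-1}$ is a summand. Negligible modules form a tensor
ideal and are free over $\F[f]/(f^p)$. Hence
\begin{equation}\label{eq:negligible}
 \text{if $N$ is negligible, every composite $\F\to N\to\F$ of
 $f$-equivariant maps is zero.}
\end{equation}

The quotient of the category of tilting modules by the negligible ones
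is the \emph{Verlinde category} $\Ver$. It is a semisimple symmetric
tensor category with simple objects $L_1,\ldots,L_{p-1}$, in which
\begin{equation}\label{eq:fusion}
 L_i\otimes L_j\cong\bigoplus_{r=1}^{\min(i,j,p-i,p-j)}L_{|i-j|+2r-1}.
\end{equation}
The object $L_{p-1}$ generates a copy of the category of super vector
spaces. Writing $\Pi$ for change of parity, we thus have a symmetric
tensor functor from super tilting modules to $\Ver$,
\[
 \Phi(M\oplus\Pi M')=M\oplus(L_{p-1}\otimes M'),\qquad
 \Phi(\Pi L_i)\cong L_{p-i}.
\]
The action maps $\bs\otimes M\to M$ descend to $\Ver$. By
\eqref{eq:fusion}, the action map of $L_{p-1}$ is zero there, so $\Phi$
takes action maps to action maps.

\section{Alternating traces in degree \texorpdfstring{$2p-3$}{2p-3}.}

In this section $k=p-2$ and $d=2p-3$. Suppose that the action of $\bs$
on $\bar V$ comes from a tilting $\SL_2$-module, and that
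$\bar W_k\subset\End\bar V$ is a submodule isomorphic to
$L_3\oplus L_{p-3}\oplus L_{p-3}$. Let
\[
 U=\bs\oplus\Pi(\bs\otimes\F^2).
\]
The first factor of $\SL_2\times\SL_2$ acts on $\bs$, and the second
acts on $\F^2$.

\begin{definition}[Super model]\label{def:model}
A \emph{super model} is a super module $M$ for $\SL_2\times\SL_2$,
tilting for the first factor, with an even equivariant map
\[
 U\to\End M,\qquad (x,x',x'')\mapsto y(x)+A(x')+B(x''),
\]
that has the following two properties.
\begin{enumerate}
\item[(a)] The maps $U\otimes M\to M$ and
$\bar W_k\otimes\bar V\to\bar V$ correspond under some isomorphisms
$\Phi(U)\cong\Phi(\bar W_k)$ and $\Phi(M)\cong\Phi(\bar V)$.
\item[(b)] There are an odd $Q\in\End M$ and scalars $c\neq0$ and $c'$
such that, for all $x\in\bs$, the supercommutators with $Q$ are
\[
 [Q,y(x)]=cA(x),\qquad [Q,A(x)]=0,\qquad [Q,B(x)]=c'y(x).
\]
\end{enumerate}
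\end{definition}

\begin{lemma}\label{lem:transfer}
Let $M$ be a super model and put $\phi=A(e)+B(f)$. If
$\str\bigl(y(h)\phi^{2k}\bigr)\neq0$, then $\omega_V$ is nonzero on
$\bar W_k$.
\end{lemma}

\begin{proof}
Put $m=(p-3)/2$, so that $d=4m+3$, and let $q$ be a nondegenerate
invariant quadratic form on $\bs$. Let $X,Y$ be variables in $\bs$, and
let $\psi=\psi_1e+\psi_2f+\psi_3h$ have odd coordinates. Working in the
graded tensor product of the coordinate ring with $\End M$, put
\[
 \Psi=y(\psi)+A(X)+B(Y),\qquad \str\Psi^d=F_1+F_3,
\]
where $F_j$ has degree $j$ in $\psi$.

Let $\epsilon\in L_3^{\otimes3}$ be a nonzero alternating tensor. Let
$\Omega_1,\Omega_2$ be nonzero invariants in the tensor squares of the
two copies of $L_{p-3}$ in $\bar W_k$ given by (a). These three tensors
are nonzero in $\Ver$, where they are unique up to scalars by
\eqref{eq:fusion}. It suffices to show that
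\[
 I=(\tr_{\bar V}\St_d)\bigl(\epsilon\otimes\Omega_1^{\otimes m}
 \otimes\Omega_2^{\otimes m}\bigr)
\]
is nonzero. This scalar is built from the action map, the symmetry and
the categorical trace, so it is preserved by $\Phi$. By (a), we may
compute it in $M$, up to a nonzero factor. There the trace is the
supertrace, and $\Omega_1,\Omega_2$ are the inverse of $q$ on the two
odd copies of $\bs$. With the Koszul signs, $\str\St_d$ is the full
polarization of $\str\Psi^d$. Thus $I$ is a nonzero multiple of the
coefficient of $\psi_1\psi_2\psi_3$ in $\Delta_X^m\Delta_Y^mF_3$, where
$\Delta$ is the Laplacian of $q$.

Let $D=q([X,Y])$. If $D\neq0$, we can conjugate $[X,Y]$ into $\F h$.
Then $X$ and $Y$ span $\langle e,f\rangle$, and the second $\SL_2$ moves
$(X,Y)$ to a multiple of $(e,f)$. So the homogeneous invariants $F_1$
and $F_3$ are determined by their values at $(e,f)$. This point is fixed
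by a torus whose fixed line in $\bs$ is $\F h$. Comparing degrees, we
get
\[
 F_1=\kappa_1\,q(\psi,[X,Y])\,D^m,\qquad
 F_3=\kappa_3\,\psi_1\psi_2\psi_3\,D^m
\]
for some scalars $\kappa_1,\kappa_3$. The coefficient of $\psi_3$ in
$F_1$ at $(e,f)$ is $d\str(y(h)\phi^{2k})$. Hence $\kappa_1\neq0$.

Let $\delta$ be the odd derivation of the coordinate ring with
$\delta X=-c\psi$, $\delta\psi=c'Y$ and $\delta Y=0$. By (b), we have
$\delta\Psi=[Q,\Psi]$, so $\delta(F_1+F_3)=\str[Q,\Psi^d]=0$. The part
of degree two in $\psi$ reads
\begin{equation}\label{eq:odd-symmetry}
 c\,(\psi\cdot\partial_X)F_1=c'\,(Y\cdot\partial_\psi)F_3.
\end{equation}
Fix $Y$ with $q(Y)\neq0$, and let $x_1,x_2$ be orthonormal coordinates
of the projection of $X$ to $Y^\perp$. Up to a nonzero constant,
$D=q(Y)(x_1^2+x_2^2)$. If we read $\psi$ as $\mathrm dX$, then
$\psi\cdot\partial_X$ is the exterior derivative, and $F_1$ is a nonzero
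multiple of $(x_1^2+x_2^2)^m(x_1\,\mathrm dx_2-x_2\,\mathrm dx_1)$. The
derivative of this form is
\[
 (2m+2)(x_1^2+x_2^2)^m\,\mathrm dx_1\,\mathrm dx_2,
\]
and $2m+2=p-1$. So \eqref{eq:odd-symmetry} gives $\kappa_3\neq0$.
Finally,
\[
 \Delta_X^m(x_1^2+x_2^2)^m=4^m(m!)^2,\qquad
 \Delta_Y^m\,q(Y)^m=(2m+1)!=(p-2)!.
\]
Both are nonzero in $\F$, and therefore $I\neq0$.
\end{proof}

\begin{lemma}\label{lem:model-sln}
Let $\g=\mathfrak{sl}_n$ and $V=\C^n$, where $n=p+a$ and
$2\leq a\leq p-2$. Then $M=L_a\otimes\F^{2|1}$ is a super model, with
\[
 y(x)=x\otimes\operatorname{diag}(1,1,2),\quad
 A(x)=x\otimes(E_{13}+E_{32}),\quad
 B(x)=x\otimes(E_{23}-E_{31}).
\]
Here the $E_{ij}$ are matrix units, and the second $\SL_2$ acts on the
even part of $\F^{2|1}$.
\end{lemma}

\begin{proof}
We have $r_j=j(n-j)$, and $\s$ preserves the bilinear form
$\langle v_i,v_j\rangle=(-1)^i\delta_{i+j,n+1}$ on $V$. The Lie algebra
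$\mathfrak k$ of this form is the sum of the $W_j$ with $j$ odd, because
$W_j$ is generated by $e^j$. The trace form is nondegenerate on
$\bar{\mathfrak k}$.

The summands of $\mathfrak k$ have dimensions congruent to $3$ modulo
$4$ and less than $4p-3$. Of these, only $3$ and $2p-3$ are congruent to
$\pm3$ modulo $p$. So the generalized $8$-eigenspace $E$ of $C$ in
$\bar{\mathfrak k}$ has dimension $2p$. Since
$\tr(ef)=\binom{n+1}3$ is prime to $p$, the space $\bar W_k$ is the
orthogonal complement of $\bs$ in $E$, and it is nondegenerate.

The prime $p$ divides $r_j$ exactly for $j=a$ and $j=p$. Thus $\bar V$
is the sum of three consecutive blocks $L_a$, $L_{p-a}$, $L_a$. We get
an orthogonal decomposition
\[
 \bar V=V'\oplus V'',\qquad V'=L_a\otimes\F^2,\quad V''=L_{p-a}.
\]
The induced form on $\F^2$ is alternating, as $a$ and $n$ have opposite
parity. Hence the second $\SL_2$ acts by isometries.

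The algebra $\bar{\mathfrak k}$ contains the two copies of $\bs$ that
act on $V'$ and on $V''$ separately. Its off-diagonal part
$V'\otimes V''$ contains $L_{p-3}\otimes\F^2$. These three spaces lie in
$E$ and have total dimension $2p$, so they span $E$. In $\F$ we have
$\tr_{V'}(ef)=2\binom{a+1}3$ and $\tr_{V''}(ef)=-\binom{a+1}3$.
Therefore
\[
 \bar W_k=\{x|_{V'}+2x|_{V''}\mid x\in\bs\}\oplus(L_{p-3}\otimes\F^2).
\]

In $\Ver$, identify $V''$ with $\Phi(\Pi L_a)$ and $L_{p-3}$ with
$\Phi(\Pi\bs)$. The first summand of $\bar W_k$ then acts by $y$. By
\eqref{eq:fusion}, the morphisms $L_3\otimes L_a\to L_a$ in $\Ver$ form
a line. The action map spans it, since $\tr_{L_a}(ef)\neq0$. By
equivariance under the second $\SL_2$, each of the two off-diagonal
blocks of the action of $L_{p-3}\otimes\F^2$ is a scalar multiple of the
corresponding block of $(A,B)$. The trace form on $L_{p-3}\otimes\F^2$
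is proportional to the product of the two scalars, so neither is zero.
After rescaling our two identifications, both are $1$. This proves (a).

For (b), take $Q=1\otimes(E_{13}-E_{32})$. Then $c=1$ and $c'=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Write $n=p+a$ and use the model of Lemma~\ref{lem:model-sln}. In block
form,
\[
 \phi=\begin{pmatrix}0&0&e\\0&0&f\\-f&e&0\end{pmatrix}.
\]
The diagonal blocks of $\phi^{2k}$ are $-eh^{k-1}f$, $fh^{k-1}e$ and
$h^k$. Since $ehf-fhe=2h^2-C$, we obtain
\[
 \str\bigl(y(h)\phi^{2k}\bigr)
 =\tr_{L_a}\bigl((ehf-fhe-2h^2)h^{k-1}\bigr)=-(a^2-1)\,T(a),
\]
where $T(a)=\sum_{j=1}^a(a+1-2j)^{p-3}$. The last $p$ terms of the sum
in \eqref{eq:condition} add up to $\sum_{x\in\Fp}x^{p-3}=0$. So that sum
is $T(a)$ modulo $p$, and Lemma~\ref{lem:transfer} proves the first
assertion.

It remains to count the zeros of $T$ modulo $p$ in $[2,p-2]$. We have
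$T(a+2)-T(a)=2(a+1)^{-2}$. If $a$ and $a+2g$ are both zeros, then
\[
 \sum_{i=1}^g(a+2i-1)^{-2}=0 .
\]
This rational function of $a$ has $g$ distinct poles, so its numerator
is a nonzero polynomial of degree at most $2g-2$. Put
$N=\lfloor p^{1/3}\rfloor$ and list the zeros of one parity in
increasing order. At most $\sum_{g\leq N}(2g-2)=N(N-1)$ of the gaps $2g$
have $g\leq N$, and at most $p/(2N+2)$ have $g>N$. The list therefore
has at most $1+N(N-1)+p/(2N+2)\leq\frac32p^{2/3}$ terms.
\end{proof}

\begin{example}[Degree $35$]
In $\Fp$ we have $T(2t+1)=\frac12\sum_{j=1}^tj^{-2}$ and
$T(p-a)=-T(a)$. For $p=19$ and $t=1,\ldots,8$, the sums
$\sum_{j\leq t}j^{-2}$ are $1,6,4,10,7,16,4,15$. So the conjecture holds
for $\mathfrak{sl}_n$ in degree $35$ whenever $21\leq n\leq36$.
\end{example}

\section{Alternating traces for the exceptional types.}

Now let $\g$ be exceptional and let $p\geq11$. Then $p$ does not divide
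the order of the Weyl group. The invariant form $(\ ,\ )$, normalized so
that coroots of long roots have square length $2$, is nondegenerate on
$\bg$. In Bourbaki's numbering, the data are as follows.
\[
\begin{array}{c|l|l}
 &\text{degrees}&r_1,r_2,\ldots\\ \hline
 G_2&3,11&6,10\\
 F_4&3,11,15,23&22,42,30,16\\
 E_6&3,9,11,15,17,23&16,22,30,42,30,16\\
 E_7&3,11,15,19,23,27,35&34,49,66,96,75,52,27\\
 E_8&3,15,23,27,35,39,47,59&92,136,182,270,220,168,114,58
\end{array}
\]

Modulo $p$, the triple $e,h,f$ is a principal triple of the Levi
subalgebra with nodes $\{i\mid p\nmid r_i\}$. By the table, the simple
factors of this subalgebra have Coxeter number at most $p$. Under this
condition the triple is the differential of a principal homomorphism
from $\SL_2$ to the Levi subgroup \cite[Section 2.4]{Serre}. We let
$\SL_2$ act on $G$-modules through this homomorphism.

We shall also use the following fact; see \cite[Section 3.2]{CEN} and
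\cite[Proposition 2.13]{Newton}.
\begin{enumerate}
\item[(R)] Let $p$ exceed the Coxeter number of a simple group. Then its
indecomposable tilting module $T(\lambda)$ restricts to a tilting module
for a principal $\SL_2$. The restriction is negligible unless $\lambda$
lies in the open fundamental alcove.
\end{enumerate}

\begin{lemma}\label{lem:units}
Let $d=2k+1\leq p$ be an isolated degree. Then $W_k\cap\g_\OO$ has a
basis $u_i=(\ad f)^iu_0/i!$, $0\leq i\leq2k$, with $u_0$ of highest
weight, and the numbers $(u_i,u_{2k-i})$ are units of $\OO$. For some
representation $V$, the numbers $\tr_V(u_0f^k)$ and $\tr_V(u_{2k}e^k)$
are units as well.
\end{lemma}

\begin{proof}
Choose $u_0\in\g_\OO$ of highest weight in $W_k$, with nonzero
reduction. Since $[e,u_i]=(d-i)u_{i-1}$, every $u_i$ has nonzero
reduction. The $u_i$ have distinct heights, so they form a basis. The
space $\bar W_k$ is a generalized eigenspace of $C$ and is therefore
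nondegenerate. Hence the $(u_i,u_{2k-i})$ are units.

An element of the complex maximal torus takes $e,f$ to $e'=\sum r_ie_i$
and $f'=\sum f_i$. Let $u_i'$ be the image of $u_i$. Then $u_k'=u_k$,
and applying $\ad e'$ and $\ad f'$ shows that all the $u_i'$ lie in
$\g_\OO$. The vector $u_{2k}'$ is orthogonal to $[f',\bg]$ but not to
$u_0'$. So $u_0'$ lies in a graded complement $\mathfrak v$ to
$[f',\bar{\mathfrak n}]$ in $\bar{\mathfrak b}$, where $\mathfrak b$ is
the positive Borel subalgebra and $\mathfrak n$ is its nilradical.

In very good characteristic, $f'+\mathfrak v$ maps isomorphically onto
the adjoint quotient of $\bg$ \cite[Theorem 3.2.2]{Riche}. Hence some
$G$-invariant polynomial $P$ has nonzero derivative at $f'$ in the
direction $u_0'$. By weights, we may take $P$ homogeneous of degree
$k+1$. As $k+1<p$, the restriction of $P$ to the Cartan subalgebra is a
linear combination of Weyl orbit sums of powers $\mu^{k+1}$ of integral
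weights. Orbit sums of weights are integer combinations of characters.
By Chevalley's restriction theorem \cite[Proposition 2.3.2]{Riche}, $P$
is thus a combination of the polynomials $\tr_{\bar V}x^{k+1}$. So
$\tr_V(u_0f^k)=\tr_V(u_0'f'^k)$ is a unit for some $V$. The Weyl element
of $\s$ shows that $\tr_V(u_{2k}e^k)=\pm\tr_V(u_0f^k)$.
\end{proof}

\begin{proposition}\label{prop:isolated}
The conjecture holds in an isolated degree $d$ if $d=p$ or $d=p-2$.
\end{proposition}

\begin{proof}
Take $u_i$ and $V$ from Lemma~\ref{lem:units}.

For $d=p$, we follow \cite[Lemma 3.2]{Jia}. Let $g_t$ be the root
subgroup of $\SL_2$ tangent to $f$, and put $X(t)=g_tu_0g_{-t}$. This
lies in $\bar W_k$, because $g_t$ commutes with $C$. The simple
$\bs$-module $\bar W_k$ is $L_p$ as an $\SL_2$-module, so $u_0$ has
weight $2k$. Hence $\tr(u_0g_t)=\tau t^k$, where
$\tau=\tr(u_0f^k)/k!\neq0$.

The value $\omega_V(X(0),\ldots,X(p-1))$ is a signed sum of traces
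indexed by the cyclic orderings of $\Fp$. Translations preserve each
term, so orbits of size $p$ contribute zero. The fixed orderings are
$(0,a,\ldots,(p-1)a)$ with $a\in\Fp^\times$. Such an ordering has sign
$a^k$ \cite[Lemma 3.1]{Jia} and trace
$\tr((u_0g_a)^p)=(\tau a^k)^p$. The total is
$\sum_aa^{2k}\tau^p=-\tau^p\neq0$.

Now let $d=p-2$. The summands of $\Lambda^2W_k$ have dimensions
$3,7,\ldots,2p-7$, and only the first is congruent to $\pm3$ modulo $p$.
So $C$ splits the lattice $\Lambda^2(W_k\cap\g_\OO)$ as $S\oplus N$,
with $\bar S\cong L_3$. By \eqref{eq:fusion}, the non-negligible part of
$L_{p-2}\otimes L_{p-2}$ is $L_1\oplus L_3$, and $L_1$ lies in the
symmetric square. Thus $\bar N$ is negligible.

Let $\theta$ be the projection to $S$ followed by the bracket. It is
integral, and it equals the bracket followed by orthogonal projection to
$\s$. We have
\[
 \St_{2k}(Y_1,\ldots,Y_{2k})=2^{-k}\sum_\sigma\sgn(\sigma)
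 [Y_{\sigma(1)},Y_{\sigma(2)}]\cdots[Y_{\sigma(2k-1)},Y_{\sigma(2k)}].
\]
Define $Z$ by the same formula with $\theta$ in place of each bracket.
The number $\tr\St_d(u_0,\ldots,u_{2k})$ reduces to a composite
$\F\to(\Lambda^2\bar W_k)^{\otimes k}\otimes\bar W_k\to\F$. By
\eqref{eq:negligible}, only $\bar S^{\otimes k}\otimes\bar W_k$
contributes. Hence, in $\F$,
\[
 d\,\omega_V(u_0,\ldots,u_{2k})
 =\sum_{i=0}^{2k}(-1)^i\tr\bigl(Z(u_0,\ldots,\widehat{u_i},\ldots,u_{2k})u_i\bigr).
\]
The $d$ terms on the right are equal already over $\C$, because an
invariant pairing of $\Lambda^{2k}W_k$ with $W_k$ is a multiple of the
wedge product.

Write $\theta(u_i,u_{2k-1-i})=b_ie$, with $b_i\in\OO$. Then
$b_i\,(e,f)=(i+1)(u_{i+1},u_{2k-1-i})$ is a unit, and so is $b_i$. The
weight $2k$ part of $\s^{\otimes k}$ is spanned by $e^{\otimes k}$, so
\[
 Z(u_0,\ldots,u_{2k-1})=\pm k!\,b_0\cdots b_{k-1}\,e^k.
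\]
Thus $\omega_V(u_0,\ldots,u_{2k})$ reduces to
$\pm k!\,b_0\cdots b_{k-1}\tr(e^ku_{2k})\neq0$.
\end{proof}

The next proof uses the fact that, for $p=23$, the image of $E_7$ in
$\Ver$ has only two summands. This is known; see \cite[Section 4]{CEO}.

\begin{proposition}\label{prop:E7}
The conjecture holds for $E_7$ in degree $15$.
\end{proposition}

\begin{proof}
Let $p=23$. The degrees $3$ and $15$ are isolated, so there is an
orthogonal decomposition $\bg=\mathfrak a\oplus N$ with
$\mathfrak a=\bs\oplus\bar W_7$ of dimension $18$. The $G$-module $\bg$
is tilting. The other degrees are $23$, $23\pm4$ and $23\pm12$, so $N$
is negligible by (R) and its character. For $j<p$, the $j$th exterior
power is a summand of the $j$th tensor power. Hence $\Lambda^{18}\bg$ is
a tilting $G$-module, and under $\SL_2$ it is the sum of
$\Lambda^{18}\mathfrak a$ and a negligible module. Let
$\ell\colon\Lambda^{18}\bg\to\Lambda^{18}\mathfrak a\cong\F$ be the
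projection.

Let $\gamma\in\Lambda^3\g_\OO$ be dual to the form $(x,[x',x''])$, let
$\nu$ generate $\Lambda^{15}(W_7\cap\g_\OO)$, and put
$\xi=\gamma\wedge\nu$. The reduction of $\xi$ is $\SL_2$-invariant, and
$\ell(\xi)\neq0$ because $(h,[e,f])\neq0$ in $\F$. So
$\ell(\pi\xi)\neq0$ for the projection $\pi$ onto some indecomposable
$G$-summand $T(\lambda)$. By (R) and \eqref{eq:negligible}, $\lambda$
lies in the fundamental alcove, and $T(\lambda)$ is simple.

We claim that $\lambda=0$. Let $z\in U(\bg)^G$ be the symmetrization of
a basic invariant; these have degree at most $18$. Then $z$ is the image
of an invariant tensor of positive degree. Hence $\ell(z\pi\xi)$ is a
composite of $\SL_2$-maps
\[
 \F\longrightarrow\bg\otimes\Lambda^{18}\bg\longrightarrow\F,
\]
where the second map is $x\otimes\eta\mapsto\ell(x\cdot\eta)$. On
$\mathfrak a\otimes\Lambda^{18}\mathfrak a$, this map is given by the
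trace of the compression of $\ad x$ to $\mathfrak a$, which is zero by
skew-symmetry. The complementary summand is negligible, so
$\ell(z\pi\xi)=0$. Thus each such $z$ acts by zero on $T(\lambda)$, as
it does on the trivial module.

The Harish-Chandra images of these elements generate the invariants of
the shifted Weyl group action, since their leading terms are the basic
invariants. Hence $\lambda+\rho-w\rho$ is $p$ times a weight for some
$w$. It lies in the root lattice, which has index $2$, so it is $p$
times an element of the root lattice. The weights $\lambda$ and $0$ are
therefore conjugate under the affine Weyl group. Both lie in the
fundamental alcove, which proves the claim.

Thus $\ell\pi$ is a $G$-invariant form that is nonzero on $\xi$. The
dimension of the invariants of a tilting module is determined by its
character and agrees with the dimension in characteristic zero
\cite[II.4.16]{Jantzen}. Every invariant $18$-form on $\bg$ is
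therefore a combination of reductions of invariant forms. So some
invariant $18$-form $\beta$ on $\g$ has $\beta(\gamma\wedge\nu)\neq0$.
The invariant $15$-form $\beta(\gamma\wedge\cdot\,)$ is nonzero on
$W_7$. It is primitive, because $15$ is not a sum of two or more
distinct degrees of $E_7$.
\end{proof}

\begin{proposition}\label{prop:E8}
The conjecture holds for $E_8$ in degree $35$.
\end{proposition}

\begin{proof}
Let $p=19$, so that $35=2p-3$, and let $V=\g$. We construct a super
model and apply Lemma~\ref{lem:transfer}.

Only $r_7$ is divisible by $19$, so $\bs$ is principal in the Levi
subalgebra of type $E_6+A_1$. The principal $\SL_2$ of $E_6$ is
principal in a subgroup $F_4$. Under $F_4\times G_2\subset G$, we have
$\bg=\mathfrak f_4\oplus\g_2\oplus(26\otimes7)$ \cite[Section 2]{LS},
and our factor $A_1$ is a long root subgroup of $G_2$. We obtain three
commuting copies of $\SL_2$: the principal one in $F_4$, this long one,
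and the short one that centralizes it in $G_2$. For
$x\in\mathfrak{sl}_2(\F)$, write $x^{(1)},x^{(2)},x^{(3)}$ for its
images. The Dynkin indices are $156$, $1$ and $3$, and $\bs$ consists of
the elements $x^{(1)}+x^{(2)}$.

Write $(i,j,l)$ for the outer product of $L_i$, $L_j$ and $L_l$. By (R)
and the characters,
\begin{align*}
 \mathfrak f_4&=(3,1,1)\oplus(11,1,1)\oplus\text{negligible},&
 26&=(17,1,1)\oplus(9,1,1),\\
 \g_2&=(1,3,1)\oplus(1,1,3)\oplus(1,2,4),&
 7&=(1,2,2)\oplus(1,1,3).
\end{align*}
The only degrees congruent to $\pm3$ are $3$ and $35$, so the
generalized $8$-eigenspace of $C$ has dimension $38$. It is therefore
the sum of $(3,1,1)$, $(1,3,1)$ and the part $L_{16}\otimes\F^2$ of
$(17,2,2)$. Since $156=4$ in $\F$, the subalgebra $\bs$ is
nondegenerate, and its orthogonal complement in this space is
\[
 \bar W_{17}=\{x^{(1)}-4x^{(2)}\}\oplus(L_{16}\otimes\F^2).
\]

Apply $\Phi$ with respect to the first $\SL_2$ only, keeping the actions
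of the other two. The Lie algebra $\Phi(\bg)$ has underlying object
$\Phi(M)$, where the even and odd parts of $M$ are
\begin{align*}
 M_0&=(3,1,1)\oplus(1,3,1)\oplus(1,1,3)\oplus(1,2,4)
      \oplus(11,1,1)\oplus(9,1,3),\\
 M_1&=(2,2,2)\oplus(2,1,3)\oplus(10,2,2).
\end{align*}
Let $\mathfrak d_0$ be the sum of the first three summands of $M_0$, let
$\mathfrak d_1=(2,2,2)$, and let
$\mathfrak d=\mathfrak d_0\oplus\mathfrak d_1$.

We lift the bracket to a map $\mathfrak d\otimes M\to M$. On
$\mathfrak d_0$ we take the natural action. Consider a simple summand
$(i,j,l)$ of $M$ or of $\mathfrak d_1\otimes M$. It is odd exactly when
$i$ is even. It has $i\leq12$, and $i\equiv l\pmod2$ if $i\geq7$. Two
nonisomorphic summands with the same image under $\Phi$ would have
$i+i'=19$ and $l=l'$, which is therefore impossible. So the bracket
lifts uniquely on $\mathfrak d_1\otimes M$, and the lift sends
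$\mathfrak d_1\otimes\mathfrak d_1$ into $\mathfrak d_0$. The invariant
form lifts to $\mathfrak d$ in the same way.

All summands of $\mathfrak d\otimes\mathfrak d\otimes M$ have $i\leq15$,
and $\Phi$ is faithful on such modules. Hence the identities satisfied
by the bracket and the form lift too. Thus $\mathfrak d$ is a Lie
superalgebra with a nondegenerate invariant form, and $M$ is a
$\mathfrak d$-module.

Now restrict to the diagonal of the first two factors, so that
$\mathfrak d_1=(L_3\oplus L_1)\otimes\F^2$. Put
$y(x)=x^{(1)}-4x^{(2)}$. Let $A$ and $B$ be given by
$L_3\otimes\F^2$, with $h^{(3)}$-weights $1$ and $-1$. Property (a) of
Definition~\ref{def:model} holds by construction.

For (b), take a nonzero $Q\in L_1\otimes\F^2$ of $h^{(3)}$-weight $1$.
It is killed by $\bs$, so the three brackets in (b) are equivariant in
$x$. First, $[y(x),Q]=5[x^{(1)},Q]$ is a nonzero multiple of $A(x)$.
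Next, $[Q,A(x)]$ lies in $(1,1,3)$ by its weight, and so vanishes by
equivariance. Last, $[Q,B(x)]$ lies in $(3,1,1)\oplus(1,3,1)$ and is
orthogonal to $\bs$, so it is a multiple of $y(x)$.

It remains to compute the supertrace. The vectors $A(e)$ and $B(f)$ have
weights $\pm(1,1,1)$. Their squares vanish, since $\pm(2,2,2)$ are not
weights of $\mathfrak d_0$. By invariance of the form,
$\phi^2=[A(e),B(f)]$ is a nonzero multiple of
\[
 H=\tfrac1{156}h^{(1)}+h^{(2)}+\tfrac13h^{(3)}
  =5h^{(1)}+h^{(2)}-6h^{(3)}.
\]
The element $t=h^{(1)}-h^{(2)}$ commutes with $\phi$, so
$2\str(t\phi^{34})=\str[\phi,t\phi^{33}]=0$. Hence
$\str(y(h)H^{17})=-3\str(h^{(2)}H^{17})$.

Only four summands of $M$ contribute. Since $x^{17}=x^{-1}$ in
$\F_{19}^\times$, the trace of $h^{(2)}H^{17}$ on each is twice the sum
of $h^{(2)}/H$ over the weights with $h^{(2)}>0$ and $H\neq0$.
\[
\begin{array}{c|c|l|c}
 \text{summand}&\text{parity}&\text{values of $H$ where $h^{(2)}>0$}
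 &\text{trace}\\ \hline
 (1,3,1)&\text{even}&2&2\\
 (1,2,4)&\text{even}&0,\,2,\,7,\,14&15\\
 (2,2,2)&\text{odd}&0,\,2,\,9,\,12&13\\
 (10,2,2)&\text{odd}&10j\ (-5\leq j\leq4),\quad10j\ (0\leq j\leq9)&17
\end{array}
\]
Thus $\str(h^{(2)}H^{17})=2+15-13-17=6\neq0$ in $\F_{19}$, and
Lemma~\ref{lem:transfer} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
In degree $3$, we have $(h,[e,f])\neq0$. Every other prime degree $d$ in
the table is at least $11$ and is isolated modulo $d$.

The composite degrees are $9$, $15$, $27$, $35$ and $39$. For each of
them, $p=d+2$ is prime. By the table, $d$ is isolated modulo $p$ except
in two cases: $d=15$ for $E_7$, where $19\equiv-15\pmod{17}$, and $d=35$
for $E_8$, where $39\equiv-35\pmod{37}$. The theorem now follows from
Propositions~\ref{prop:isolated}, \ref{prop:E7} and~\ref{prop:E8}.
\end{proof}

\begin{corollary}\label{cor:reduction}
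If Hitchin's conjecture holds for every $\mathfrak{sl}_n$, then it holds
for every complex simple Lie algebra. Under the hypotheses of
Theorem~\ref{thm:A}, it holds in degree $2p-3$ for $\mathfrak{sp}_n$
when $n$ is even, and for $\mathfrak{so}_n$ and $\mathfrak{so}_{n+1}$
when $n$ is odd.
\end{corollary}

\begin{proof}
Let $\mathfrak k\subset\mathfrak{sl}_n$ be the algebra of the bilinear
form preserved by $\s$. It is $\mathfrak{sp}_n$ for even $n$ and
$\mathfrak{so}_n$ for odd $n$. It is the sum of the $W_k$ with $k$ odd,
and $\s$ is principal in it. As in \cite[Corollary 3.3]{Jia}, the
conjecture for $\mathfrak{sl}_n$ in such a degree $2k+1$ implies the
conjecture for $\mathfrak k$ in that degree.

Let $n$ be odd. Then $\s$ is also principal in
$\mathfrak{so}_{n+1}=\mathfrak{so}_n\oplus W'$, and $W'$ is irreducible
of dimension $n$. Let $\alpha$ be a nonzero primitive form on
$\mathfrak{so}_{n+1}$. If its restriction to $\mathfrak{so}_n$ is
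nonzero, the previous case applies. Otherwise $\alpha$ is a multiple of
the class pulled back from $S^n=\mathrm{SO}(n+1)/\mathrm{SO}(n)$, and we
argue as in \cite[Section 4]{Hitchin2023}. This class is represented by
the volume form of $W'$. So $\alpha$ is a nonzero multiple of the
orthogonal projection of that volume form to the invariant forms, and
$\alpha|_{W'}\neq0$.

Both assertions now follow from Theorems~\ref{thm:A} and~\ref{thm:E}.
\end{proof}

\end{document}
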